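# Quadratic running times in graph bootstrap percolation: $K_5$, the sharp random threshold, and dense graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_H(n)$ be the maximum running time of $H$-bootstrap percolation on $n$ vertices. We prove that $M_{K_5}(n)=\Theta(n^2)$, which disproves the last open case of a conjecture of Bollobás, Przykucki, Riordan and Sahasrabudhe. For $H=G(k,p)$ we show that quadratic running time has a sharp threshold at $p=\log k/(2k)$, half the connectivity threshold. We also lower the minimum degree that forces quadratic running time from $3k/4$ to $(2/3+o(1))k$, and to the optimal $(1/2+o(1))k$ for self-stable graphs.

## 1. Introduction

The *$H$-process* on a graph $G_0$ is the sequence $G_0,G_1,\dots$ in which $G_{i+1}$ is obtained from $G_i$ by adding every edge that completes a new copy of $H$. Its running time is the least $i$ with $G_i=G_{i+1}$. The maximum running time over $n$-vertex graphs $G_0$ is $M_H(n)$. Trivially $M_H(n)\le\binom n2$.

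A graph is *$H$-stable* if the $H$-process on it adds no edge, and $H$ is *self-stable* if it is $H$-stable. For example, every regular graph is self-stable. Throughout, $k=v(H)$, and asymptotic statements about $M_H(n)$ are for fixed $H$.

### Previous results

**Cliques.** Bollobás, Przykucki, Riordan and Sahasrabudhe [3] conjectured that $M_{K_k}(n)=o(n^2)$ for all $k$. Balogh, Kronenberg, Pokrovskiy and Szabó [2] disproved this for $k\ge6$ and proved $M_{K_5}(n)\ge n^{2-O(1/\sqrt{\log n})}$. The 2026 survey [8] restates the conjecture $M_{K_5}(n)=o(n^2)$ and calls it "probably the most pertinent outstanding question" on running times. The best upper bound, $(2/3+o(1))\binom n2$, is due to Liu, Nie, Piga and Schülke [11].

**Random graphs.** Fabian, Morris and Szabó [7, Theorem 1.1] proved that $H=G(k,p)$ a.a.s. satisfies $M_H(n)=\Theta(n^2)$ if $p=\omega(\log k/k)$. They showed that a.a.s. $M_H(n)=O(1)$ if $p\le c\log k/k$ with $c<1/2$. They expected quadratic time for $c>1$, and wrote that it is unclear what to expect for $1/2<c<1$ [7, §10.1].

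**Dense graphs.** By [7, Theorem 1.2], $M_H(n)=\Theta(n^2)$ if $k\ge6$ and $\delta(H)>3k/4$, and $M_H(n)\ge n^{2-o(1)}$ if $k\geq 5$ and $\delta(H)\ge k/2+1$. The minimum degree threshold for quadratic time is asked for in [7, §10.2] and in [8].

### New results

**Theorem 1.** $M_{K_5}(n)=\Theta(n^2)$.

**Theorem 2.** If $2kp\ge\log k+41\log\log k$, then with probability tending to $1$ as $k\to\infty$, the graph $H=G(k,p)$ satisfies $M_H(n)=\Theta(n^2)$.

If $2kp\le\log k$, it is classical that $G(k,p)$ a.a.s. has an isolated edge or no edge at all. Then $M_H(n)=O(1)$ by the argument of [7, §9.1]. So the transition from bounded to quadratic time takes place at
$$p=\frac{\log k+O(\log\log k)}{2k}.$$

**Theorem 3.** For every $\varepsilon>0$ there is $k_0$ such that a graph $H$ on $k\ge k_0$ vertices has $M_H(n)=\Theta(n^2)$ if

- (a) $\delta(H)\ge(2/3+\varepsilon)k$, or
- (b) $H$ is self-stable and $\delta(H)\ge(1/2+\varepsilon)k$.

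The constant $1/2$ is optimal, since $K_{k/2,k/2}$ is self-stable and has running time $O(n^{2-2/k})$ [7]. We do not determine whether $2/3$ is optimal in (a).

The three proofs are independent, apart from the following lemma.

## 2. Cycles of rungs

This is a cyclic form of the chain method of [2, 3, 7].

**Lemma 4.** Let $\Gamma$ be an $H$-stable graph on $n$ vertices. Let $e_t$ ($t\in\mathbb Z_\tau$, $\tau\ge3$) be distinct edges of $\Gamma$, called *rungs*. Suppose that every copy of $H$ in $\Gamma$ contains either no rung or exactly two rungs $e_t,e_{t+1}$, and that every $t$ occurs in this way. Then $M_H(n)\ge\lfloor\tau/2\rfloor$.

*Proof.* Start from $\Gamma$ with all rungs except $e_0$ deleted. Since $\Gamma$ is stable, the process stays inside $\Gamma$. A missing rung $e_t$ is therefore added exactly when $e_{t-1}$ or $e_{t+1}$ is already present. ∎

If $\delta(H)\ge2$, adding isolated vertices to a graph does not affect the process.

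## 3. The $K_5$-process

Each rung will encode a state consisting of 160 digits, with 80 digits stored at each end. A copy of $K_5$ redistributes the digits between two new vertices, and its fifth vertex is a checksum of the state. Successive redistributions run a counter through all nonzero states.

### 3.1. The checksum

We use concentration of inner products in high dimension, an idea from the dense Ruzsa–Szemerédi-type constructions of Fox and Loh [9] and of Alon, Moitra and Sudakov [1].

**Lemma 5.** Let $D$ be large and $N=15^D$. There are a set $U$ of size $N$, a set $W\subseteq U^4$ whose size $q$ is a power of $2$ with $q\ge N^4/4$, and a map $\sigma$ on $W$ taking at most $N^{3/2}$ values, with the following properties.

- (a) An element $w\in W$ is determined by $\sigma(w)$ and any three of its coordinates.
- (b) Let $w\in W$. Suppose that for each $i\in[4]$ there is $w^{(i)}\in W$ with $w^{(i)}_i=w_i$ and $\sigma(w^{(i)})=x$. Then $\sigma(w)=x$.

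*Proof.* Let $U=\{-7,\dots,7\}^D$, $\nu=56/3$ and $R=\lceil D^{2/3}\rceil$. For uniform $w\in U^4$, the inner product $\langle w_i,w_j\rangle$ has mean $\nu D\,\mathbf 1_{i=j}$ and variance $O(D)$. By Chebyshev's inequality, at least half of all $w$ satisfy
$$\big|\langle w_i,w_j\rangle-\nu D\,\mathbf 1_{i=j}\big|\le R\qquad\text{for all }i,j\in[4].\tag{1}$$
Let $W$ consist of $q$ such tuples, where $q\ge N^4/4$ is a power of $2$.

Let $S$ be the set of nonzero $z\in\mathbb Z^D$ with $|z|^2\le64R$. These vectors have $\ell_1$-norm at most $64R$, so $|S|\le(2D+1)^{64R}$. Choose a prime $\rho$ with $(2D+1)^{64R}<\rho\le2(2D+1)^{64R}$. A random homomorphism $\mathbb Z^D\to\mathbb Z_\rho$ vanishes at a given $z\in S$ with probability $1/\rho$. Hence some homomorphism $\chi$ vanishes nowhere on $S$. Put
$$\sigma(w)=\big(w_1+w_2+w_3+w_4,\ \chi(w_1),\chi(w_2),\chi(w_3),\chi(w_4)\big).$$
This takes at most $57^D\rho^4\le N^{3/2}$ values, because $\rho=2^{o(D)}$ and $57^2<15^3$. Property (a) is immediate.

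For (b), write $x=(z,c_1,\dots,c_4)$ and $z'=\sum_iw_i$. We have $\chi(w_i)=c_i$ for each $i$, so $\chi(z')=\sum_ic_i=\chi(z)$. Applying (1) to $w^{(i)}$ gives $\langle z,w_i\rangle\ge\nu D-4R$. Also $|z|^2,|z'|^2\le4\nu D+16R$. Thus
$$|z-z'|^2\le2(4\nu D+16R)-8(\nu D-4R)=64R.$$
Since $\chi(z-z')=0$, we get $z=z'$. ∎

### 3.2. The graph

Identify $W$ with $\mathbb F_q$ by an arbitrary bijection. A *state* is an element $s=(s_1,\dots,s_{40})$ of $W^{40}=\mathbb F_q^{40}$. We call $s_r$ a *register*, and its four coordinates in $U$ its *digits*. The digits of a state are indexed by $[40]\times[4]$.

Let $T\in GL_{40}(q)$ represent multiplication by a generator of $\mathbb F_{q^{40}}^*$. It permutes the nonzero states in a single cycle. By Gauss–Jordan elimination,
$$T=E_L\cdots E_1,\qquad L=1640,$$
where each $E_j$ is an elementary matrix or the identity. Thus $E_j$ acts bijectively on some pair of registers and leaves the others unchanged. We take indices modulo the even number $L$.

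For each $j$ choose a set $P_j$ of 80 digit positions that contains

- all digits of the two registers on which $E_j$ acts;
- no digit of two other registers;
- from each of the remaining 36 registers, digits $1,2$ if $j$ is even and digits $1,3$ if $j$ is odd.

The sets $P_j$ and $P_{j+1}$ divide the digit positions into four cells. Call a register *$j$-split* if it has one digit in each cell. At least 32 registers are $j$-split.

Let $a_j(s)$ be the restriction of $s$ to $P_j$, and let $b_j(s)$ be its restriction to the complement $\overline{P_j}$. Let $x_j(s)$ record $\sigma(s_r)$ for each $j$-split register $r$, and $s_r$ itself for each other register. Let $A_j,B_j,X_j$ be the images of these three maps, regarded as $3L$ disjoint vertex classes. Then
$$|A_j|,|B_j|\le N^{80},\qquad |X_j|\le (N^4)^{8}(N^{3/2})^{32}=N^{80}.$$

Let $\Gamma$ be the union, over all $j$ and all states $s$, of the cliques on
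$$Q_j(s)=\{a_j(s),\ b_j(s),\ x_j(s),\ a_{j+1}(E_{j+1}s),\ b_{j+1}(E_{j+1}s)\}.$$

**Lemma 6.** Every copy in $\Gamma$ of $K_5$ minus an edge has vertex set $Q_j(s)$ for some $j$ and $s$.

*Proof.* Call $A_j\cup B_j\cup X_j\cup A_{j+1}\cup B_{j+1}$ *stage $j$*. Every edge joins two different classes of a common stage, so every clique lies in one stage. Two stages share at most two classes, so a triangle lies in only one stage. Now $K_5$ minus an edge consists of two copies of $K_4$ sharing a triangle. It therefore lies in a single stage $j$.

Write $a(s),b(s),x(s),c(s),d(s)$ for the five vertices of $Q_j(s)$, in the order displayed. Put $P=P_j$ and $P'=P_{j+1}$. The map $E_{j+1}$ acts bijectively on two registers contained in $P'$. Hence $c(s)=c(s')$ if and only if $s$ and $s'$ agree on $P'$, and $d(s)=d(s')$ if and only if they agree on $\overline{P'}$. The pairs $(a,b)$ and $(c,d)$ thus play symmetric roles.

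The only edges inside stage $j$ that come from other stages have the form $a(s)b(s)$ or $c(s)d(s)$. So every edge inside stage $j$ lies in some $Q_j(s)$. It remains to prove two claims.

*Claim 1. Every $K_4$ in stage $j$ lies in some $Q_j(s)$.*

The $K_4$ uses four of the five classes, so by symmetry we may assume that it contains an edge $a(s)b(s)$. Let $v$ be another of its vertices. There are states $s',s''$ with $v\in Q_j(s')\cap Q_j(s'')$ such that $s'$ agrees with $s$ on $P$ and $s''$ agrees with $s$ on $\overline P$. In particular, each digit of $s$ equals the corresponding digit of $s'$ or of $s''$.

If $v=c(s')=c(s'')$, then $s'$ and $s''$ agree on $P'$. So $s$ agrees with both on $P'$, and $v=c(s)$. The case $v=d(s')=d(s'')$ is the same.

Suppose that $v=x(s')=x(s'')$. For a register $r$ that is not $j$-split we have $s'_r=s''_r$, and hence $s_r=s'_r$. For a $j$-split register we have $\sigma(s'_r)=\sigma(s''_r)$, and Lemma 5(b) gives $\sigma(s_r)=\sigma(s'_r)$. So $v=x(s)$.

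*Claim 2. If $Q_j(s)$ and $Q_j(s')$ share three vertices, then $s=s'$.*

This is clear if they share $a$ and $b$, or $c$ and $d$. Otherwise they share $x$, one of $a,b$, and one of $c,d$. Then $s$ and $s'$ agree on three of the four cells. Their $j$-split registers agree by Lemma 5(a), and their other registers are recorded in $x$. ∎

*Proof of Theorem 1.* By Lemma 6, $\Gamma$ is $K_5$-stable and its copies of $K_5$ are exactly the $Q_j(s)$.

Choose a state $s^0\ne0$, and put $s^t=E_ts^{t-1}$ and $e_t=a_t(s^t)b_t(s^t)$. The pair $(t\bmod L,\,s^t)$ has period $\tau=L(q^{40}-1)$. In one period it takes each value $(j,s)$ with $s\ne0$ exactly once. So the rungs $e_t$, $t\in\mathbb Z_\tau$, are distinct. The clique $Q_t(s^t)$ contains exactly the rungs $e_t$ and $e_{t+1}$, and $Q_j(0)$ contains none.

By Lemma 4, $M_{K_5}(n)\ge\tau/2=\Omega(N^{160})$ whenever $n\ge3LN^{80}$. Taking the largest $N=15^D$ that satisfies this inequality gives $M_{K_5}(n)=\Omega(n^2)$. ∎

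## 4. Random graphs

We use the ladder construction of [2, 7]. Near the threshold, $H$ has many leaves and other vertices of bounded degree. We make the neighbours of leaves universal, and we keep the surroundings of every low-degree vertex on one side of the ladder. The first graph with a leaf and quadratic running time was found in [6].

Put $\lambda=\log k$ and $d=kp$. The case $d/\lambda\to\infty$ is [7, Theorem 1.1]. By passing to subsequences, we may therefore assume that $d\le C\lambda$ for a constant $C$.

### 4.1. Typical properties

Call a vertex *tiny* if its degree is at most 19, and *low* if its degree is at most $\lambda/100$.

**Lemma 7.** There is $\eta=\eta(C)>0$ such that a.a.s. the following hold.

- (R1) $\Delta(H)=O(\lambda)$, and at most $k^{2/3}$ vertices are low.
- (R2) No two tiny vertices are within distance 4.
- (R3) No vertex has three low vertices within distance 3. No subgraph on at most 8 vertices has more edges than vertices.
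- (R4) Every vertex set $T$ spans at most $2|T|$ edges if $|T|\le k^{3/4}$, and at most $|T|\lambda/3000$ edges if $|T|\le7\eta k$.
- (R5) Every set of at least $\eta k$ vertices spans more than $8k$ edges. Any two disjoint such sets are joined by at least two edges.
- (R6) For every $T\subseteq V(H)$, every injection $\psi:T\to V(H)$ without fixed points maps fewer than $7k$ edges of $H[T]$ to edges of $H$.

*Proof.* The bound on $\Delta(H)$ is standard. A binomial variable $X$ with mean $\mu>a$ satisfies $\Pr(X\le a)\le e^{-\mu}(e\mu/a)^a$. So a given vertex has at most $\lambda/100$ neighbours in a given set of $k-O(1)$ vertices with probability at most $k^{-0.45}$. Markov's inequality now gives (R1).

The expected number of paths of length at most 4 with two tiny ends is
$$O\big(kd^4(d^{18}e^{-d})^2\big)=O(1/\lambda).$$
This gives (R2). The expected number of trees on at most 10 vertices containing three low vertices is $O(kd^9k^{-1.35})$. The expected number of subgraphs excluded in (R3) is $O(d^9/k)$. This gives (R3).

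The probability that some $s$-set spans at least $b$ edges is at most
$$(ek/s)^s\big(es^2p/(2b)\big)^b.$$
For $b=2s$ this is $(O(sd^2/k))^s$. For $b=\lceil s\lambda/3000\rceil$ and $s\le7\eta k$ it is at most $(e/k)^s$, if $\eta$ is small enough. Summing over $s$ gives (R4).

Each edge count in (R5) has mean $\Omega(k\lambda)$. So (R5) follows from Chernoff's inequality and a union bound over at most $4^k$ choices.

Property (R6) is a weak form of the asymmetry of random graphs (compare [10]). Fix $T$ and $\psi$, and suppose that $7k$ edges $f$ are mapped to edges. At most $k/2$ of them satisfy $\psi(f)=f$. Each set $\{f,\psi(f)\}$ meets the corresponding sets of at most two other edges. So for some $2k$ of the edges these sets are disjoint and have size two. This has probability at most $\binom{k^2}{2k}p^{4k}=k^{-(2-o(1))k}$, and there are at most $(k+1)^k$ choices of $(T,\psi)$. ∎

Fix a graph $H$ with these properties, with $k$ large. Let $P$ be the set of neighbours of leaves, and let $V'$ be the set of vertices outside $P$ with degree at least 2. Every edge of $H$ lies in $V'$ or meets $P$. By (R2), no vertex of $P$ is tiny, and every vertex has at most one neighbour outside $V'$.

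**Lemma 8.** There is a partition $V'=U\cup W$ with the following properties. Here $N^*(v)=N(v)\cap U$ for $v\in U\cup P$, and $N^*(v)=N(v)\cap W$ for $v\in W$.

- (i) No vertex of $W$ is within distance 2 of a low vertex.
- (ii) $|N^*(v)|\ge19$ if $v$ is not tiny, and $|N^*(v)|\ge\lambda/600$ if $v$ is not low.
- (iii) There are four disjoint edges between $U$ and $W$.

*Proof.* Let $B$ be the set of vertices within distance 2 of a low vertex, and call the other vertices *free*. Then $|B|=o(k)$, and all free vertices lie in $V'$.

A free vertex has at most four neighbours in $B$. Indeed, by (R3) each such neighbour is at distance exactly 2 from one of at most two low vertices. Three neighbours at distance 2 from the same low vertex would give a subgraph excluded by (R3).

Colour the free vertices randomly with two colours. For each vertex with $f\ge\lambda/200$ free neighbours, consider the event that some colour appears on fewer than $f/3$ of them. This event has probability $k^{-\Omega(1)}$, and it is mutually independent of all but $O(\lambda^2)$ of the others. By the Lovász local lemma, some colouring avoids all these events. Let $W$ be one colour class and $U=V'\setminus W$.

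Property (i) is immediate. Property (iii) holds because every free vertex has at least $\lambda/600$ neighbours of each colour.

For (ii), a low vertex has all its neighbours in $B$, so all but at most one of them lie in $U$. Now let $v$ not be low. If $v$ has at least $\lambda/200$ free neighbours, the bound follows from the colouring. Otherwise $v$ has more than $\lambda/200$ neighbours in $B$. Then $v\in B$, and $|N^*(v)|\ge\lambda/200-1$. ∎

### 4.2. The ladder

Let $u^-w^-$ and $u^+w^+$ be two of the edges in (iii), with $u^\pm\in U$. Let $m>k$.

Take copies $L_i$ ($i\in\mathbb Z_{3m}$) of $U$, and identify $u^+$ in $L_i$ with $u^-$ in $L_{i+1}$. Take copies $R_j$ ($j\in\mathbb Z_{3m+3}$) of $W$, and identify $w^+$ in $R_j$ with $w^-$ in $R_{j+1}$. We call these sets the left and right *blocks*, and the identified vertices *junctions*. A junction is a copy of two vertices of $V'$, and any other vertex of a block is a copy of one.

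Let $\iota_{ij}:V'\to L_i\cup R_j$ be the natural bijection. The *ladder* is the union of the graphs $\iota_{ij}(H[V'])$ over all $i\equiv j\pmod3$.

Given a large $n$, take $m$ maximal such that the ladder has at most $n-|P|$ vertices. Add isolated *padding* vertices to reach $n-|P|$ vertices. Then add a set $Z$ of $|P|$ vertices, each adjacent to all other vertices. Call the result $\Gamma$.

**Lemma 9.** Let $e\in E(H)$ and let $\varphi$ embed $H-e$ into $\Gamma$. Then $\varphi(P)=Z$, and $\varphi|_{V'}=\iota_{ij}$ for some $i\equiv j\pmod 3$.

*Proof.* **Step 1: choosing $i$ and $j$.** Some left block is disjoint from the image of $\varphi$. List the other left blocks in cyclic order, starting after it. Let $L_i$ be the first block at which the union so far contains at least $\eta k+1$ image vertices. If there is no such block, choose any $i$.

Apart from one junction, no image vertex in this union is adjacent to a left image vertex outside it. By (R5), fewer than $\eta k$ left image vertices lie outside the union. Thus at most $2\eta k+1$ left image vertices lie outside $L_i$. Choose $R_j$ in the same way. By (R5) again, fewer than $\eta k$ vertices are mapped to padding vertices.

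**Step 2: most vertices are fixed.** Put $\iota=\iota_{ij}$. Call a vertex $v$ *fixed* if $v\in V'$ and $\varphi(v)=\iota(v)$.

Let $T_0$ be the set of non-fixed vertices that are mapped to non-junction vertices of $L_i\cup R_j$. On $T_0$, the injection $\iota^{-1}\varphi$ has no fixed point and maps all edges, except possibly $e$, to edges of $H$. By (R5) and (R6), $|T_0|<\eta k$. Since $|Z|=o(k)$, at most $7\eta k$ vertices of $H$ are not fixed.

**Step 3: vertices that are not tiny.** Let $Y$ be the set of vertices that are not tiny, not fixed, and not mapped into $Z$. Let $S=\varphi^{-1}(Z)\setminus P$. As $|Z|=|P|$,
$$|S|\le|P\setminus\varphi^{-1}(Z)|\le|Y|.$$

We claim that for $y\in Y$, at most nine vertices of $N^*(y)$ are fixed. Let $v\in N^*(y)$ be fixed. Discarding at most five choices of $v$, we may assume that $yv\ne e$ and $v\notin\{u^\pm,w^\pm\}$. Then $\varphi(y)\iota(v)$ is an edge of the ladder. So for some $i',j'$ and some neighbour $y'$ of $v$,
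$$\varphi(y)=\iota_{i'j'}(y')\quad\text{and}\quad\iota(v)=\iota_{i'j'}(v).$$
Suppose that $y'=y$. Then $y$ and $v$ lie in the same part of $U\cup W$. Since $\iota(v)$ lies in only one block, $\varphi(y)=\iota(y)$, contrary to $y\in Y$. So $y'\ne y$. There are at most two possibilities for $y'$, and by (R3) each has at most two common neighbours with $y$. This proves the claim.

By (R2), $y$ has at most one tiny neighbour. Hence $y$ has at least $|N^*(y)|-10$ neighbours in $T=Y\cup S$. Note that $|T|\le2|Y|$ and $|T|\le7\eta k$.

Suppose that $Y\neq\emptyset$. By Lemma 8(ii), $T$ spans at least $9|Y|/2>2|T|$ edges, so $|T|>k^{3/4}$ by (R4). By (R1), almost all vertices of $Y$ are then not low. So $T$ spans at least
$$(1-o(1))|Y|\lambda/1200>|T|\lambda/3000$$
edges, contradicting (R4). Thus $Y=\emptyset$. It follows that $\varphi(P)=Z$ and that every non-tiny vertex of $V'$ is fixed.

**Step 4: tiny vertices.** Let $v\in V'$ be tiny. It has degree at least 2, so it has a neighbour $u$ in $H-e$. By (R2), $u$ is not tiny and $u\notin P$, so $u$ is fixed.

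By Lemma 8(i), $u$ lies in $U$ and has no neighbour in $W$. In particular $u\ne u^\pm$, and
$$N_\Gamma(\iota(u))=Z\cup\iota(N(u)\cap V').$$
The only tiny neighbour of $u$ is $v$. So by Step 3, every vertex of this set except $\iota(v)$ is the image of a vertex other than $v$. Hence $\varphi(v)=\iota(v)$.

Finally, one of the edges in Lemma 8(iii) is different from $u^-w^-$, $u^+w^+$ and $e$. Its image joins non-junction vertices of $L_i$ and $R_j$. Therefore $i\equiv j\pmod3$. ∎

*Proof of Theorem 2.* In Lemma 9, the pair $\varphi(e)$ either meets $Z$ or is an edge of $\iota_{ij}(H[V'])$. So $\Gamma$ is $H$-stable.

Let $\tau=3m(m+1)=\Theta(n^2)$. The map $t\mapsto(t,t)$ is a bijection from $\mathbb Z_\tau$ to the pairs $(i,j)$ with $i\equiv j\pmod3$. The rungs $e_t=\iota_{tt}(u^-w^-)$ are distinct, and $\iota_{tt}(u^+w^+)=e_{t+1}$. By the congruence condition, $L_t\cup R_t$ contains no other rung.

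Lemma 9 now shows that every copy of $H$ contains exactly two rungs, and that they are consecutive. Conversely, each $\iota_{tt}$ extends to an embedding of $H$: map $P$ onto $Z$, and map the leaves and isolated vertices to unused vertices. Lemma 4 completes the proof. ∎

## 5. Dense graphs

### 5.1. Congruent point sets over a finite field

We use a multi-distance version of Brown's $K_{3,3}$-free graph [4]. Write $\|x\|=\langle x,x\rangle=x_1^2+x_2^2+x_3^2$.

For $r\ge10$, fix points $p_1,\dots,p_r\in\mathbb Z^3$ with no four on a plane and no ten on a quadric. Put $d_{hj}=\|p_h-p_j\|$. Let $q\equiv-1\pmod{8\prod_{h<j}d_{hj}}$ be a prime, large enough that both general position properties hold modulo $q$. By quadratic reciprocity, each $-d_{hj}$ with $h\neq j$ is a non-square in $\mathbb F_q$. By the prime number theorem for progressions, such a prime exists in $[x/2,x]$ for all large $x$.

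Define a graph $\mathcal B$ on $[r]\times\mathbb F_q^3$ by joining $(h,x)$ and $(j,x')$ when $h\ne j$ and $\|x-x'\|=d_{hj}$. We call $h$ the *type* of $(h,x)$, and we call a set *rainbow* if its types are distinct.

The space $\mathbb F_q^3$ has $m=2q^4(q^2-1)$ affine isometries. Each isometry $g$ gives a clique $C_g=\{(h,gp_h):h\in[r]\}$ in $\mathcal B$.

**Lemma 10.**

- (i) Distinct isometries $g,g'$ satisfy $|C_g\cap C_{g'}|\le3$. A vertex outside $C_g$ has at most three neighbours in $C_g$.
- (ii) There is no $K_{3,3}$ in which each side has a single type.
- (iii) No rainbow 10-set is completely joined both to three vertices of one type $h$ and to a vertex of a type $h'\ne h$.
- (iv) Two completely joined rainbow sets, each of size at least 10, lie in a common $C_g$.

*Proof.* (i) An affine map is determined by its values at four non-coplanar points. This gives the first statement. If $(h,x)$ has four neighbours in $C_g$, then the affine function $z\mapsto\|x-z\|-\|gp_h-z\|$ vanishes at four non-coplanar points. So $x=gp_h$.

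(ii) First, a sphere $\|x\|=d_{hj}$ has no three collinear points. Otherwise it contains a line $x+zv$, where $v\neq0$ and $\|v\|=\langle x,v\rangle=0$. The vectors orthogonal to both $x$ and $v$ are the multiples of $v$, so $x\times v=\alpha v$ for some $\alpha$. Then $\alpha^2v=x\times(x\times v)=-d_{hj}v$, which is impossible.

Hence three vertices of one type with a common neighbour have non-collinear points. The points of all their common neighbours are equidistant from these three, and so lie on one line. This line meets each of the spheres above in at most two points, which proves (ii).

(iii) As just shown, the points of the rainbow set have the form $u+z_jv$, where $j$ runs over its types. So $d_{hj}=f(z_j)$ and $d_{h'j}=\tilde f(z_j)$, where $f$ and $\tilde f$ are polynomials of degree at most 2 with the same quadratic coefficient.

Put $\ell(p)=\|p-p_h\|-\|p-p_{h'}\|$, a nonconstant affine function. At $p=p_j$, each of the four polynomials
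$$1,\qquad\ell(p),\qquad\ell(p)^2,\qquad\|p-p_h\|$$
equals a fixed polynomial of degree at most 2 in $z_j$. So a nontrivial linear combination of them vanishes at ten points $p_j$, and hence identically. But the four are linearly independent, because the quadratic parts of the last two have ranks 1 and 3.

(iv) This is the familiar quadric argument for the rigidity of complete bipartite frameworks. Let the sets be $\{(h,x_h):h\in I\}$ and $\{(j,x_j):j\in J\}$, and fix $h_0\in I$ and $j_0\in J$. The distance equations give
$$\langle x_h-x_{h_0},\,x_j-x_{j_0}\rangle=\langle p_h-p_{h_0},\,p_j-p_{j_0}\rangle\qquad(h\in I,\ j\in J).$$
The matrix on the right has rank 3, so three of the vectors $x_j-x_{j_0}$ form a basis. Solving the three corresponding equations gives an affine map $g$ with $x_h=gp_h$ for all $h\in I$.

For $j\in J$, the polynomial $\|gp-x_j\|-\|p-p_j\|$ vanishes at ten points $p_h$, and hence identically. Its quadratic part shows that $g$ is an isometry. Its linear part then gives $x_j=gp_j$. ∎

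### 5.2. The host graph

Let $2\le y\le k/2$, $r=k-y-1$ and $\tau=8m(m-1)$.

Take *terminals* $v_t$, $t\in\mathbb Z_\tau$. For even $t,t'$ we identify $v_t$ with $v_{t'}$ when $t\equiv t'\pmod{8m}$. For odd $t,t'$ we identify them when $t\equiv t'\pmod{8(m-1)}$. A terminal determines its index modulo 8. It follows that the rungs $e_t=v_tv_{t+1}$ are distinct.

Extend each pair $\{v_{t-1},v_{t+1}\}$ by $y-2$ new vertices to a *block* $B_t$, where equal pairs receive the same block. For $c\in\mathbb Z_8$, the *centres* and *blocks of stage $c$* are the $v_t$ and the $B_t$ with $t\equiv c\pmod 8$. The blocks of one stage are disjoint. By the Chinese remainder theorem, every pair consisting of a centre and a block of one stage is $(v_t,B_t)$ for exactly one $t$.

A stage has at most $m$ centres and at most $m$ blocks. Label its centres $v$ by distinct isometries $g_v$, and its blocks $B$ by distinct isometries $g_B$.

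The *helpers of stage $c$* are new vertices $(c,h,x,x')$, with $h\in[r]$ and $x,x'\in\mathbb F_q^3$. Such a helper has type $h$ and two *projections* $(h,x)$ and $(h,x')$ in $\mathcal B$. Put
$$X_c(g,g')=\{(c,h,gp_h,g'p_h):h\in[r]\},\qquad Q_t=\{v_t\}\cup B_t\cup X_{t\bmod8}(g_{v_t},g_{B_t}).$$
Then $|Q_t|=k$. Let $\Gamma$ be the union of the cliques on the sets $Q_t$. It has $O_k(q^6)$ vertices, while $\tau=\Theta(q^{12})$.

Within a stage, the following hold.

- Adjacent helpers have adjacent first projections and adjacent second projections.
- A helper adjacent to a centre $v$ has its first projection in $C_{g_v}$.
- A helper adjacent to a vertex of a block $B$ has its second projection in $C_{g_B}$.
- Two centres are never adjacent, and neither are two vertices of different blocks. We call such pairs *separated*.

**Lemma 11.** Let $k$ be large in terms of $\varepsilon$. If $F\subseteq\Gamma$ has $k$ vertices and $\delta(F)\ge(k+y)/2+\varepsilon k$, then $V(F)=Q_t$ for some $t$.

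*Proof.* Implicit constants in this proof depend only on $\varepsilon$. Any two vertices of $F$ have at least $y+2\varepsilon k$ common neighbours.

**Step 1: many edges between helpers.** A terminal has only two terminal neighbours of its own parity. If $F$ had fewer than $\varepsilon k/2$ non-terminals, then a terminal of the more common parity in $F$ would have degree at most $k/2+2+\varepsilon k/2$, which is too small.

So for some stage $c$, the graph $F$ contains $\Omega(k)$ helpers and non-terminal block vertices of stage $c$. Their neighbours are all centres, block vertices or helpers of stage $c$. From now on these words refer to stage $c$.

Choose one of these $\Omega(k)$ vertices $v$. Choose a neighbour $u$ that does not share a block with $v$. At most one of $u,v$ lies in a block, so they have at least $2\varepsilon k$ common neighbours that share a block with neither. This gives $\Omega(k^3)$ triangles of $F$, each with at most one centre and at most one block vertex.

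By Lemma 10(i), two centres and a block vertex have at most three common helper neighbours. By Cauchy–Schwarz, only $O(k^{5/2})$ triangles of $F$ consist of a centre, a block vertex and a helper. Each of our other triangles contains two helpers. So $F$ has $\Omega(k^2)$ edges between helpers.

**Step 2: many triangles of helpers.** Consider the common helper neighbours of a separated pair. By Lemma 10(i), one of the two projections takes at most three values on them. So they form at most three classes, each of a single type, and the other projection is injective on each class. By Lemma 10(ii) and the Kővári–Sós–Turán theorem, they span $O(k^{5/3})$ edges of $F$.

Suppose that an edge between helpers has fewer than $\varepsilon k$ common helper neighbours in $F$. Then its common neighbourhood contains $\varepsilon k/2$ centres or $y+\varepsilon k/2$ block vertices. In both cases it contains $\Omega(k^2)$ separated pairs. By double counting, there are only $O(k^{5/3})$ such edges. So $F$ has $\Omega(k^3)$ triangles of helpers.

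**Step 3: many helpers in one clique.** Let $s=\max\{10,\lceil3/\varepsilon\rceil\}$. By a theorem of Erdős [5], a 3-uniform hypergraph with $k$ vertices and $\Omega(k^3)$ edges contains any fixed complete 3-partite 3-graph when $k$ is large. So $F$ contains a $K_{5s,5s,5s}$ consisting of helpers.

Each part contains a rainbow $s$-set or five helpers of one type. In the second case, three of the five are distinct in one of the two projections.

Suppose that no part contains a rainbow $s$-set. Then the same projection works for two of the parts, contradicting Lemma 10(ii). If exactly one part contains a rainbow $s$-set, we contradict Lemma 10(iii). So two parts contain one. Applying Lemma 10(iv) to both projections, we find $s$ vertices of $F$ in a single set $X=X_c(g,g')$.

**Step 4: the rest of $F$.** Let $Q$ consist of $X$, the centre labelled $g$ and the block labelled $g'$, where these exist. By Lemma 10(i), a vertex outside $Q$ has at most three neighbours in $X$. It therefore has at most $y+4$ neighbours in $Q$.

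Let $\mu=|V(F)\setminus Q|$. Counting the edges from our $s$ helpers to $V(F)\setminus Q$ gives
$$s\big(\delta(F)-k+\mu\big)\le3k,$$
so $\mu\le k-\delta(F)+\varepsilon k$. A vertex of $F$ outside $Q$ would then have at least $\delta(F)-\mu\ge y+\varepsilon k$ neighbours in $Q$, which is impossible.

So $V(F)\subseteq Q$. Since $v(F)=k$, the centre and the block both exist, and $V(F)=Q=Q_t$ for some $t$. ∎

### 5.3. Proof of Theorem 3

In both parts we find a starting graph on $V(\Gamma)$ with running time at least $\tau/2-1$. Choosing $q=\Theta(n^{1/6})$ and adding isolated vertices then gives $M_H(n)=\Omega(n^2)$.

*Part (a).* Let $\delta=\delta(H)$ and $y=k-\delta+1$, so that $r=\delta-2$. For large $k$ we have $\delta-1\ge(k+y)/2+\varepsilon k$. By Lemma 11, every copy of any $H-e$ in $\Gamma$ has vertex set $Q_t$ for some $t$. In particular, $\Gamma$ is $H$-stable.

Call the edges from $v_t$ to $B_t$ the *spokes* of $Q_t$. The rung $e_t$ is a spoke of both $Q_t$ and $Q_{t+1}$, and it lies in no other $Q_{t'}$. Every other spoke lies in just one $Q_t$.

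Start the process from $\Gamma$ with all spokes except $e_0$ deleted. Call $Q_t$ *active* once one of its spokes is present.

While $Q_t$ is inactive, $v_t$ has only $\delta-2$ neighbours in $Q_t$. So $Q_t$ carries no copy of any $H-e$.

Once $Q_t$ is active, adding any missing spoke gives $v_t$ at least $\delta$ neighbours in the clique $Q_t\setminus\{v_t\}$. This completes a copy of $H$ in which $v_t$ plays the role of a vertex of minimum degree. So all spokes of $Q_t$ are present one step later.

Initially only $Q_0$ and $Q_1$ are active. Every other $Q_t$ becomes active exactly one step after the earlier of $Q_{t-1}$ and $Q_{t+1}$. The running time is therefore at least $\tau/2-1$.

*Part (b).* Take $y=2$. Fix a path $u^-uu^+$ in $H$, and number the other vertices $1,\dots,r$. Place a copy $H_t$ of $H$ on $Q_t$ by sending $u^-,u,u^+$ to $v_{t-1},v_t,v_{t+1}$ and sending $h$ to the helper of type $h$. Let $\Gamma'=\bigcup_tH_t$.

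Consider a pair of vertices in $Q_t\cap Q_{t'}$. If $t\equiv t'\pmod8$, it plays the same role in $H_t$ and $H_{t'}$. Otherwise it is $e_{t-1}$ or $e_t$. Hence $\Gamma'[Q_t]=H_t$.

By Lemma 11, applied with $\varepsilon/2$, every copy of any $H-e$ in $\Gamma'$ lies in some $H_t$. Since $H$ is self-stable, $\Gamma'$ is $H$-stable. Its copies of $H$ are the graphs $H_t$, and $H_t$ contains exactly the rungs $e_{t-1}$ and $e_t$. Lemma 4 completes the proof. ∎
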